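\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short classification of extinction profiles]{A short proof of the classification of extinction profiles for a one-dimensional diffusive Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p\in(1,2)$, Iagar and Lauren\c{c}ot proved that the solution to $(|f'|^{p-2}f')'+f-|f'|^{p-1}=0$ with $f(0)=a>0$ and $f'(0)=0$ changes sign, decays exponentially, or decays algebraically, according to whether $a$ is larger than, equal to, or smaller than a threshold $a_*$. We give a short and self-contained proof of this theorem, including the exact asymptotics. It rests on an invariant triangle in the phase plane and on Gronwall's lemma, and it needs no comparison principle and no monotonicity with respect to $a$.
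\end{abstract}

\maketitle

\section{Introduction}

Let $p\in(1,2)$ and consider the diffusive Hamilton-Jacobi equation with critical absorption
\begin{equation}
\partial_t u-\partial_x\left(|\partial_x u|^{p-2}\partial_x u\right)+|\partial_x u|^{p-1}=0\ ,\qquad (t,x)\in(0,\infty)\times\mathbb{R}\ . \label{i1}
\end{equation}
The search for solutions $((2-p)(T-t)_+)^{1/(2-p)}f(|x|)$, which become extinct at time $T$, leads to the problem
\begin{equation}
(|f'|^{p-2}f')'+f-|f'|^{p-1}=0\ \text{ in }(0,\infty)\ ,\qquad f(0)=a\ ,\quad f'(0)=0\ . \label{i2}
\end{equation}
A solution to \eqref{i2} is understood to be such that $f$ and $|f'|^{p-2}f'$ both belong to $C^1([0,\infty))$. Our purpose is to give a short proof of the following result of Iagar and Lauren\c{c}ot \cite[Theorem~1.1]{IL18}.

\begin{theorem}\label{thm1}
For every $a>0$, problem \eqref{i2} has exactly one solution $f(\cdot,a)$, and $R(a):=\inf\{r>0 : f(r,a)=0\}$ belongs to $(0,\infty]$. There is a number $a_*>0$ for which the following statements hold.
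\begin{itemize}
\item[(a)] For $a>a_*$, we have $R(a)<\infty$, $f(R(a),a)=0$, and $f'(R(a),a)<0$.
\item[(b)] For $a=a_*$, we have $R(a_*)=\infty$, and $e^{r/(p-1)}f(r,a_*)$ converges to some $\ell_*\in(0,\infty)$ as $r\to\infty$.
\item[(c)] For $0<a<a_*$, we have $R(a)=\infty$ and
$$
\lim_{r\to\infty} r^{(p-1)/(2-p)}f(r,a)=\left(\frac{p-1}{2-p}\right)^{(p-1)/(2-p)}\ .
$$
\end{itemize}
\end{theorem}

In the arXiv version of \cite{IL18}, both exponents in (c) are printed as $(2-p)/(p-1)$. This is a misprint, and the printed formula is true only for $p=3/2$. The form given above is the one that follows from the last formula of the proof in \cite{IL18}, and it is the one stated in \cite[Theorem~2.1]{IL17}.

The profile $f(\cdot,a_*)$ describes the extinction of non-negative even solutions to \eqref{i1} whose initial data are non-increasing in $|x|$ and decay fast enough \cite{IL17}. That paper also classifies the radial profiles in higher dimensions, by means of a Pohozaev functional, and refers to \cite{IL18} for dimension one. The proof in \cite{IL18} regards $|f'|^p$ as a function of $f$. It establishes a comparison principle for the resulting first-order equation, together with monotonicity and continuity estimates in $a$. It then studies the solutions near the endpoint $f=0$, using a rescaled equation and three families of supersolutions, and finally inverts the change of variables.

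We argue instead in the plane $(f,g)$, where $g=-|f'|^{p-2}f'$. Near the origin, the line $g=2f$ can be crossed in one direction only. A positive solution therefore ends up on one side of this line, and each side is easy to analyze. If $g<2f$, then l'H\^opital's rule gives (c). If $g\ge 2f$, then two integrations give (b), and Gronwall's lemma, applied to $f$ as a function of $g$, shows that only one trajectory can behave in this way. Since $(0,\infty)$ is connected, this uniqueness is enough to arrange the three behaviors in the stated order. The only other tool is the Cauchy-Lipschitz theorem with continuous dependence. Section~\ref{s2} deals with well-posedness, Section~\ref{s3} identifies $a_*$, and Section~\ref{s4} computes the limits.

We close with the origin of the ingredients. The planar system and the energy in Section~\ref{s2} are those of \cite[Lemma~2.1]{IL18}. Splitting the initial values into three sets, as is also done there, is the classical shooting method, see \cite{BLP81}. The function $g$ solves $g''+g'+g^{1/(p-1)}=0$ on $(0,R(a))$, which is the one-dimensional case of an equation used in \cite{IL17}. Taking $g$ as the independent variable in such an equation is customary for travelling waves, see \cite{AW78}, and Lemma~\ref{lem4} is an elementary substitute for the uniqueness part of the stable manifold theorem. Finally, with $n=2/(2-p)$ and $\rho=(n-2)e^{-r/(n-2)}$, the function $v(\rho)=e^rg(r)$ solves the Emden-Fowler equation
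$$
v''+\frac{n-1}{\rho}v'+v^{n/(n-2)}=0\ .
$$
The rates in (b) and (c) correspond to the known alternative between removable and logarithmic singularities for this equation \cite{Fo31,Av87,GV88}; see also \cite[Section~4]{XY26}, where singular solutions are constructed in a region of a phase plane. No result of these papers is used below.

\section{Well-posedness of \eqref{i2}}\label{s2}

Set $q:=1/(p-1)>1$. In terms of $g:=-|f'|^{p-2}f'$, problem \eqref{i2} is equivalent to the autonomous system
\begin{equation}
f'=-|g|^{q-1}g\ ,\qquad g'=f-|g|\ ,\qquad (f,g)(0)=(a,0)\ . \label{b1}
\end{equation}

\begin{lemma}\label{lem1}
For $a>0$, the system \eqref{b1} has a unique solution on $[0,\infty)$. It depends continuously on $a$, uniformly on bounded intervals. Moreover, $R(a)>0$ and, at every finite $r\in(0,R(a)]$,
\begin{equation}
g>0\ ,\qquad f'=-g^q\ ,\qquad g'=f-g\ . \label{b2}
\end{equation}
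\end{lemma}

\begin{proof}
The vector field is locally Lipschitz continuous since $q>1$, which gives local existence, uniqueness, and continuous dependence. Blow-up is impossible, because
\begin{equation}
E:=\frac{f^2}{2}+\frac{|g|^{q+1}}{q+1}\qquad\text{satisfies}\qquad E'=-|g|^qg\le(q+1)E\ . \label{b3}
\end{equation}
Clearly $R(a)>0$. At every zero of $g$ in $[0,R(a))$ we have $g'=f>0$, so that $g>0$ in $(0,R(a))$. In this interval $(e^rg)'=e^rf>0$, hence also $g(R(a))>0$ if $R(a)$ is finite.
\end{proof}

\section{Trajectories in the phase plane}\label{s3}

\subsection{Positive solutions}

We first show that a positive solution tends to the origin and cannot start too far from it.

\begin{lemma}\label{lem2}
If $R(a)=\infty$, then $(f,g)(r)\to(0,0)$ as $r\to\infty$, and $a^{q-1}\le q2^q$.
\end{lemma}

\begin{proof}
By \eqref{b2}, $f$ decreases to a limit $m\ge0$, and $g(r)=\int_0^re^{s-r}f(s)\,ds$ tends to the same limit. Thus $f'\to-m^q$, which forces $m=0$.

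Since $g'\ge-g$, we have $-f'\ge-g^{q-1}g'$. Integration over $(r,\infty)$ gives $g(r)^q\le qf(r)\le qa$. Therefore, by \eqref{b3},
$$
\frac{a^2}{2}=E(0)=\int_0^\infty g^{q+1}\,dr\le(qa)^{1/q}\int_0^\infty g^q\,dr=(qa)^{1/q}a\ ,
$$
that is, $a^{q-1}\le q2^q$.
\end{proof}

\subsection{An invariant triangle}

Put $\delta:=4^{-1/(q-1)}$.

\begin{lemma}\label{lem3}
Assume that
\begin{equation}
g(r_0)<2f(r_0)<\delta\qquad\text{for some } r_0\in[0,R(a))\ . \label{c1}
\end{equation}
Then $R(a)=\infty$ and $g<2f$ on $[r_0,\infty)$.
\end{lemma}

\begin{proof}
Suppose that $2f-g$ has a first zero $r_1$ in $(r_0,R(a)]$, so that $(2f-g)'(r_1)\le0$. Since $f$ decreases, $0<g(r_1)=2f(r_1)<\delta$. Then \eqref{b2} gives, at $r_1$,
$$
(2f-g)'=-2g^q-f+g=\frac{g}{2}\left(1-4g^{q-1}\right)>0\ ,
$$
a contradiction. Hence $2f>g>0$ at every finite $r\in(r_0,R(a)]$, and $R(a)$ cannot be finite.
\end{proof}

\subsection{Classification}

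Let
$$
\mathcal{A}:=\{a>0 : R(a)<\infty\}\ ,\qquad \mathcal{C}:=\{a>0 : \eqref{c1}\text{ holds}\}\ ,
$$
and let $\mathcal{B}$ be the complement of $\mathcal{A}\cup\mathcal{C}$ in $(0,\infty)$. The sets $\mathcal{A}$ and $\mathcal{C}$ are disjoint by Lemma~\ref{lem3}. If $a\in\mathcal{B}$, then $2f(r)<\delta$ for large $r$ by Lemma~\ref{lem2}. Since \eqref{c1} fails, it follows that
\begin{equation}
0<f\le\frac{g}{2}\quad\text{and}\quad g'=f-g\le-\frac{g}{2}\qquad\text{for large } r\ . \label{c2}
\end{equation}

\begin{lemma}\label{lem4}
The set $\mathcal{B}$ has at most one element.
\end{lemma}

\begin{proof}
Let $a_1,a_2\in\mathcal{B}$, with corresponding solutions $(f_i,g_i)$, $i=1,2$. For large $r$ we have $g_i'<0$ by \eqref{c2}, and $g_i\to0$, so that we may write $f_i=\Phi_i(g_i)$. By \eqref{b2} and \eqref{c2}, on a common interval $(0,\sigma]$,
$$
0<\Phi_i(s)\le\frac{s}{2}\ ,\qquad \Phi_i'(s)=\frac{s^q}{s-\Phi_i(s)}\ .
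$$
The difference $D:=\Phi_1-\Phi_2$ then satisfies $|D(s)|\le s$ and
$$
|D'(s)|=\frac{s^q|D(s)|}{(s-\Phi_1(s))(s-\Phi_2(s))}\le4s^{q-2}|D(s)|\ .
$$
As $q>1$, Gronwall's lemma on $[\varepsilon,\sigma]$ gives $|D(\sigma)|\le\varepsilon\exp(4\sigma^{q-1}/(q-1))$ for all $\varepsilon\in(0,\sigma)$. Hence $D(\sigma)=0$.

The two trajectories thus meet: $(f_1,g_1)(r_1)=(f_2,g_2)(r_2)$ with, say, $r_1\le r_2$. Solving the autonomous system \eqref{b1} backwards from this point, we find $(f_2,g_2)(r_2-r_1)=(a_1,0)$. Since $g_2$ vanishes only at $r=0$, we conclude that $r_1=r_2$ and $a_1=a_2$.
\end{proof}

\begin{proposition}\label{prop5}
There is $a_*>0$ such that $\mathcal{C}=(0,a_*)$, $\mathcal{B}=\{a_*\}$, and $\mathcal{A}=(a_*,\infty)$.
\end{proposition}

\begin{proof}
By \eqref{b2}, $a\in\mathcal{A}$ exactly when $f$ takes a negative value. By definition, $a\in\mathcal{C}$ exactly when $\min_{[0,r_0]}f>0$ and $g(r_0)<2f(r_0)<\delta$ for some $r_0\ge0$. These are strict inequalities, so both sets are open by continuous dependence. In addition, $\mathcal{A}$ contains all large $a$ by Lemma~\ref{lem2}, and $\mathcal{C}$ contains $(0,\delta/2)$, as is seen by taking $r_0=0$.

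An interval covered by two disjoint open sets lies in one of them. Applied to $(0,\infty)$, this shows that $\mathcal{B}\ne\emptyset$, so that $\mathcal{B}=\{a_*\}$ by Lemma~\ref{lem4}. Applied to $(0,a_*)$ and to $(a_*,\infty)$, it shows that the former lies in $\mathcal{C}$ and the latter in $\mathcal{A}$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{s4}

Existence and uniqueness are given by Lemma~\ref{lem1}. Let $a_*$ be as in Proposition~\ref{prop5}.

\medskip

\noindent\textbf{Case~1: $a\in\mathcal{A}=(a_*,\infty)$.} Here $R(a)<\infty$ and $f(R(a))=0$, while $f'(R(a))<0$ by \eqref{b2}. This is (a).

\medskip

\noindent\textbf{Case~2: $a\in\mathcal{B}=\{a_*\}$.} Here $R(a)=\infty$. By \eqref{c2}, $g=O(e^{-r/2})$ and $-f'=g^q\le-2g^{q-1}g'$ for large $r$. Integrating the last inequality over $(r,\infty)$ gives $f\le2g^q/q$. Consequently,
$$
0<\left(\log(e^rg)\right)'=\frac{f}{g}\le\frac{2}{q}\,g^{q-1}=O\left(e^{-(q-1)r/2}\right)\ ,
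$$
so that $e^rg$ has a limit $L\in(0,\infty)$. Then
$$
f(r)=\int_r^\infty g(s)^q\,ds\sim\frac{L^q}{q}\,e^{-qr}\qquad\text{as } r\to\infty\ ,
$$
which is (b) with $\ell_*=L^q/q$.

\medskip

\noindent\textbf{Case~3: $a\in\mathcal{C}=(0,a_*)$.} By Lemma~\ref{lem3}, $R(a)=\infty$ and $|f'|=g^q<(2f)^q$ for large $r$. Since $f\to0$ and $q>1$, we obtain $f'/f\to0$. In particular $e^rf\to\infty$, and l'H\^opital's rule gives
$$
\lim_{r\to\infty}\frac{g}{f}=\lim_{r\to\infty}\frac{(e^rg)'}{(e^rf)'}=\lim_{r\to\infty}\frac{f}{f+f'}=1\ .
$$
Therefore $(f^{1-q})'=(q-1)(g/f)^q\to q-1$, whence $f(r)^{1-q}\sim(q-1)r$ as $r\to\infty$. Since $q-1=(2-p)/(p-1)$, this is (c). \qed

\end{document}
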